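\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Lemma}[Prop]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wed}{{\textstyle\bigwedge}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cores}{Cores}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Self-products of double planes]{A direct proof of the Hodge conjecture for self-products of double planes branched along six lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schlickewei's theorem that the Hodge conjecture holds for $S\times S$ if the K3 surface $S$ is a double plane branched along six lines. It uses complex isometries of the transcendental lattice and the secants of an elliptic quartic curve. Kuga--Satake varieties, Weil cycles and moduli spaces of sheaves are not needed, and real and complex multiplication are treated by the same argument.
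\end{abstract}

\maketitle

\section{Introduction}

For a complex projective K3 surface $S$, write $T(S)=\NS(S)^{\perp}\subset H^2(S,\QQ)$, let $q$ be the intersection form, and put $E_S=\End_{\Hdg}(T(S))$. By means of $q$ we regard $E_S$ as the space of Hodge classes in $T(S)\otimes T(S)$. By the K\"unneth formula and the Lefschetz $(1,1)$-theorem, the Hodge classes on $S\times S$ are spanned by $E_S$ and by products of algebraic classes on the two factors. So the Hodge conjecture for $S\times S$ amounts to the algebraicity of $E_S$.

\medskip
Zarhin \cite{Za} showed that $E_S$ is a totally real field or a CM field. In the CM case it is spanned by isometries, as Ram\'on-Mar\'i \cite{RM} observed. These are algebraic by theorems of Mukai \cite{Mu} and, for arbitrary Picard number, of Buskin \cite{Bu}, which rest on moduli spaces of sheaves. In the totally real case $E_S$ contains no isometries except $\pm1$. Schlickewei \cite{Sch} settled this case for double planes branched along six lines. He computed the endomorphism algebra of the Kuga--Satake variety and combined it with Paranjape's theorem \cite{Pa} that the Kuga--Satake correspondence of these surfaces is algebraic, and with results of Lombardo, Schoen, van Geemen and Abdulali on Abelian varieties of Weil type.

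The simplest earlier proof known to us is due to Varesco \cite{Va2}. He replaces the Weil cycles by the functoriality of the Kuga--Satake construction for Hodge similarities. This route still requires Paranjape's theorem, the classification of the possible fields $E_S$, and Mukai's theorem for the CM case. Higher powers and other families are treated in \cite{Va1}, \cite{ILP}, \cite{Fl} and in the preprint \cite{OA}, in each case through the Kuga--Satake correspondence.

\medskip
Our starting point is that $E_S\otimes\CC$ is \emph{always} spanned by isometries, and that it is harmless to use cycles with complex coefficients. Since the isometries of $\wed^2\CC^4$ are exterior squares, this leads to the following criterion.

\begin{Theorem}\label{ThmCriterion}
Let $S$ be a K3 surface, $B$ an Abelian variety, and $V\subset H_1(B,\CC)$ the image of an idempotent of $\End(B)\otimes\CC$, with $\dim V=4$. Assume that an algebraic cycle with complex coefficients on $S\times B$ induces a map $p\colon T(S)_{\CC}\to\wed^2V\subset H_2(B,\CC)$ such that
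\begin{equation}\label{wedge}
 p(x)\wedge p(y)=q(x,y)\,\delta \qquad\text{for all } x,y,
\end{equation}
where $\delta$ is a generator of $\wed^4V$. Then $S\times S$ satisfies the Hodge conjecture.
\end{Theorem}

The cycles which we obtain are built from squares of divisor classes on $B\times B$. We verify the hypothesis for double planes by writing down a rational map from the square of a curve to $S$, and deduce the main theorem of \cite{Sch}.

\begin{Theorem}[Schlickewei]\label{ThmMain}
If the K3 surface $S$ is the minimal resolution of a double plane branched along six lines, then every Hodge class on $S\times S$ is algebraic.
\end{Theorem}

There is no genericity assumption, and three of the lines may be concurrent. Beyond basic Hodge theory, the proof uses the local Torelli theorem and the criterion of N\'eron--Ogg--Shafarevich. If three lines are concurrent, it also uses simultaneous resolution of rational double points. The only result on the algebraicity of Hodge classes that we quote is the Lefschetz $(1,1)$-theorem.

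\medskip
Several ideas come from earlier work. Lifting an endomorphism of $T(S)$ to an Abelian variety is the mechanism of \cite{Va2}, where it is applied to rational similarities. That $S$ is in general dominated by the square of a cover of an elliptic curve was discovered by Paranjape, so Proposition \ref{PropCover} is a version of his result with a different proof. He starts from the curve and shows that the resulting surfaces fill out the family, whereas we start from the six lines. For a related family, an explicit construction via elliptic fibrations is given in \cite{ILP}. The description of $T(S)$ as an exterior square is well known, see \cite{MSY}, \cite{Lo} and \cite{LPS}. Inverting a correspondence by the Cayley--Hamilton theorem is a standard device \cite{Kl}, and it is combined with extension of coefficients in \cite{OA} as well.

\medskip
\emph{Plan of the paper.} Section \ref{SectionCriterion} proves Theorem \ref{ThmCriterion} and Section \ref{SectionDouble} proves Theorem \ref{ThmMain}. The decomposition of Kuga--Satake varieties in \cite[Thm.~1]{Sch} plays no role in this. For completeness, the appendix gives a short proof of it too.

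\section{Hodge endomorphisms and exterior squares}\label{SectionCriterion}

\subsection{Cycles with complex coefficients}
We call a complex cohomology class \emph{algebraic} if it is a $\CC$-linear combination of cycle classes. A rational class with this property is a $\QQ$-linear combination of cycle classes, because cycle classes are rational. A linear map between homology or cohomology groups is called algebraic if it is induced by an algebraic class on the product. Such maps are stable under composition, transposition, and conjugation $\bar p(x):=\overline{p(\bar x)}$.

Let $S$ be a K3 surface and $T=T(S)$. The orthogonal projector onto $T$ differs from the diagonal by products of algebraic classes. It is therefore algebraic, and we can speak of algebraic maps from and to $T_{\CC}$.

Let $B$ be an Abelian variety and $H=H_1(B,\QQ)$, so that $H_2(B,\QQ)=\wed^2H$. The map $\wed^2a$ is algebraic for $a\in\End(B)$. Since it depends quadratically on $a$, it is algebraic for all $a\in\End(B)\otimes\CC$.

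Let $G$ be the group of complex points of the special Mumford--Tate group of $T\oplus H$. It is connected and reductive, and its invariants in any tensor space are the complex linear combinations of Hodge classes (see \cite[\S3]{De}). In particular, $G$ preserves $q$ and commutes with algebraic maps, and $\End_G(T_{\CC})=E_S\otimes\CC$.

A bilinear form $b$ on a vector space induces a bilinear form on the exterior square by
\[
 (\wed^2b)(v_1\wedge v_2,\,w_1\wedge w_2)=\det\big(b(v_i,w_j)\big).
\]

\begin{Lemma}\label{LemmaDivisor}
Let $p,p'\colon T_{\CC}\to\wed^2H_{\CC}$ be algebraic and let $b$ be a $G$-invariant bilinear form on $H_{\CC}$. Then the endomorphism $e$ of $T_{\CC}$ defined by $q(ex,y)=(\wed^2b)(px,p'y)$ is algebraic.
\end{Lemma}

\begin{proof}
The class $b\in H^1(B,\CC)^{\otimes2}\subset H^2(B\times B,\CC)$ is a combination of Hodge classes, hence of divisor classes. So $\wed^2b=-\frac12\,b\cup b$ is algebraic. Viewing it as a map $H_2(B,\CC)\to H^2(B,\CC)$, we have $e={}^tp'\circ\wed^2b\circ p$.
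\end{proof}

\subsection{Complex isometries}

\begin{Lemma}\label{LemmaSpan}
The algebra $E_S\otimes\CC$ is spanned by isometries of $(T_{\CC},q)$.
\end{Lemma}

\begin{proof}
If $e\in E_S$ kills the line $H^{2,0}(S)$, then $e(T)$ is of type $(1,1)$ and hence zero. So $E_S$ embeds into $\CC$. It is thus a number field, and $E_S\otimes\CC\simeq\CC^n$ as an algebra.

The $q$-adjoint $e\mapsto e'$ is a $\CC$-linear involution of this algebra. It fixes some of the $n$ factors and interchanges the others in pairs. The isometries are the elements with $ee'=1$. Starting from $(1,\dots,1)$, we obtain one by putting $-1$ in a fixed position, or by putting $(\lambda,\lambda^{-1})$, for any $\lambda\in\CC^*$, in a pair of interchanged positions. Together with $(1,\dots,1)$ these elements span $\CC^n$.
\end{proof}

Let $V$ be a complex vector space of dimension four and let $\delta$ generate $\wed^4V$. Then $x\wedge y=\langle x,y\rangle\,\delta$ defines a non-degenerate symmetric form on $\wed^2V$. The next lemma is the classical description of the automorphisms of the Klein quadric, with a group action added.

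\begin{Lemma}\label{LemmaKlein}
Let a connected algebraic group $G$ act linearly on $V$, fixing $\delta$, and let $g$ be a $G$-equivariant isometry of $\wed^2V$. Then one of the following holds:
\begin{itemize}
\item[(a)] $g=\wed^2a$ for a $G$-equivariant automorphism $a$ of $V$;
\item[(b)] $\langle gx,y\rangle=(\wed^2b)(x,y)$ for a $G$-invariant bilinear form $b$ on $V$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $a\in\GL(V)$ and $\wed^2a=1$, then $a$ preserves all planes and hence all lines, so $a=\pm1$. It follows that an automorphism, and likewise a non-degenerate bilinear form, is determined up to sign by its exterior square. It also follows that $\SL(V)\to\SO(\wed^2V)$ is surjective, both groups being connected of dimension $15$.

Choose a basis with $v_1\wedge v_2\wedge v_3\wedge v_4=\delta$ and let $b_0$ be the form for which it is orthonormal. Then $(\wed^2b_0)(x,y)=\langle g_0x,y\rangle$, where $g_0$ is the isometry
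\[
 v_1\wedge v_2\leftrightarrow v_3\wedge v_4,\qquad
 v_1\wedge v_3\leftrightarrow v_4\wedge v_2,\qquad
 v_1\wedge v_4\leftrightarrow v_2\wedge v_3 .
\]
As $\det g_0=-1$, we have $g=\wed^2a$ or $g=g_0\circ\wed^2a$ for some $a\in\SL(V)$. In the second case put $b(v,w)=b_0(av,w)$. Since $G$ commutes with $g$, each element of $G$ sends $a$ to $\pm a$ in the first case and $b$ to $\pm b$ in the second. The sign is $+$ because $G$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCriterion}}
By Lemma \ref{LemmaSpan} it suffices to show that every isometry $g\in E_S\otimes\CC$ is algebraic. The image $V$ and the kernel $V'$ of the given idempotent are $G$-stable. By (\ref{wedge}), the group $G$ fixes $\delta$ and $p$ is a $G$-equivariant isometric embedding of $T_{\CC}$ into $\wed^2V$. Transport $g$ to $p(T_{\CC})$ and extend it by the identity on the orthogonal complement. Lemma \ref{LemmaKlein} applies to this isometry, and we extend the resulting $a$ or $b$ by zero on $V'$.

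In case (b) we have $q(gx,y)=(\wed^2b)(px,py)$, so $g$ is algebraic by Lemma \ref{LemmaDivisor}.

In case (a) we have $p\circ g=\wed^2a\circ p$. Let $\psi$ be a polarization of $H$, and define an endomorphism $r$ of $T_{\CC}$ by
\[
 q(rx,y)=(\wed^2\psi)(px,\bar py).
\]
With the $G$-invariant form $b(v,w)=\psi(av,w)$ we get $q(rgx,y)=(\wed^2b)(px,\bar py)$. By Lemma \ref{LemmaDivisor}, both $r$ and $rg$ are algebraic.

The map $r$ is invertible. Indeed, it preserves the Hodge decomposition, so its kernel is spanned by vectors of pure type. If $x\neq0$ is of pure type, then so is $px\neq0$, and
\[
 q(rx,\bar x)=(\wed^2\psi)(px,\overline{px})\neq0
\]
because $\wed^2\psi$ polarizes $\wed^2H$. By the Cayley--Hamilton theorem $r^{-1}$ is a polynomial in $r$. Hence $g=r^{-1}(rg)$ is algebraic. \qed

\medskip\noindent
\emph{Remark.} The case to which most of the work in \cite{Sch} is devoted is $\dim T=6$ and $E_S=\QQ(e)$ with $e^2=d>0$ not a square. There $e/\sqrt d$ is an isometry of determinant $-1$, so we are in case (b).

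\section{Double planes branched along six lines}\label{SectionDouble}

Let $W$ be the space of linear forms on $\PP^2$. From now on $S$ is the minimal resolution of
\[
 y^2=\ell_1(x)\cdots\ell_6(x),\qquad \ell_1,\dots,\ell_6\in W .
\]
It is a K3 surface if and only if the six lines are distinct and no four are concurrent. The singularities of the double plane are then rational double points.

\subsection{A covering by the square of a curve}
In this subsection we work over any algebraically closed field $k$ of characteristic zero. We regard the $\ell_i$ as points of the dual plane $\PP(W)$. Consider the pencil of conics through $\ell_1,\dots,\ell_4$ and the line $L$ through $\ell_5$ and $\ell_6$. We call the sextuple \emph{general} if
\begin{itemize}
\item no three of the $\ell_i$ are collinear;
\item the two conics of the pencil which are tangent to $L$ are smooth;
\item these two and the members of the pencil through $\ell_5$ and through $\ell_6$ are four distinct conics.
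\end{itemize}
These conditions are Zariski open. To satisfy them, choose first $\ell_1,\dots,\ell_4$, then $L$, and then $\ell_5,\ell_6\in L$ generically.

\begin{Prop}\label{PropCover}
For a general sextuple there are a smooth connected projective curve $C$, which is a Galois cover of an elliptic curve with four branch points and Abelian group $\Gamma$, and a dominant rational map $f\colon C\times C\dashrightarrow S$ with
\begin{equation}\label{symmetry}
 f(c,c')=f(c',c)=f(\gamma c,\gamma^{-1}c')\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
\end{Prop}

\begin{proof}
Write the pencil as $u\beta-\alpha$, where $\alpha,\beta$ are quadratic forms on $W$ and the conic $\beta=0$ is tangent to $L$. Let $u_1,u_2,u_3,\infty$ be the parameters of the four conics above. Put
\[
 t(s)=\ell_5+s^2\ell_6,\qquad \varphi(s)=\frac{\alpha(t(s))}{\beta(t(s))}.
\]
By tangency, $\beta(t(s))=m(s)^2$ for a non-zero polynomial $m$. The map $\varphi\colon\PP^1\to\PP^1$ is the composition of the double covers $t\colon\PP^1\to L$ and $\alpha/\beta\colon L\to\PP^1$. Since the four conics are distinct, $\varphi$ is branched only over $u_1,u_2,u_3,\infty$, with ramification indices at most $2$.

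\smallskip
\emph{Step 1: Points of $S$.} We show that any solution $(s,z)\in k\times W$ of
\begin{equation}\label{twoconics}
 \alpha(z)=\alpha(t),\qquad \beta(z)=\beta(t),\qquad\text{where } t=t(s),
\end{equation}
with $z$ not proportional to $t$, gives a point of the double plane. Fix a determinant $[\,\cdot,\cdot,\cdot\,]$ on $W$. The line through $t$ and $z$ is the point $x\in\PP^2$ given by $\ell(x)=[\ell,t,z]$ for $\ell\in W$.

For arbitrary $t,z\in W$, consider the resultant of the binary quadratic forms $\alpha(\xi t+\eta z)$ and $\beta(\xi t+\eta z)$. It is a non-zero polynomial of bidegree $(4,4)$ in $(t,z)$, and it vanishes whenever $[\ell_i,t,z]=0$ for some $i\le4$. So it is a non-zero constant times $\prod_{i\le4}[\ell_i,t,z]$. Under (\ref{twoconics}), each of the two binary forms has equal coefficients at $\xi^2$ and $\eta^2$, and the resultant is the square
\[
 4\big(\alpha(t)\beta(t,z)-\beta(t)\alpha(t,z)\big)^2 .
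\]
Here $\alpha(t,z)$ and $\beta(t,z)$ denote the associated bilinear forms. Moreover $[\ell_5,t,z][\ell_6,t,z]=-s^2[\ell_5,\ell_6,z]^2$. Hence $\ell_1(x)\cdots\ell_6(x)=y^2$ with
\[
 y=\kappa\, s\,[\ell_5,\ell_6,z]\,\big(\alpha(t)\beta(t,z)-\beta(t)\alpha(t,z)\big)
\]
for a constant $\kappa$. It remains to solve (\ref{twoconics}) by rational functions on the square of a curve.

\smallskip
\emph{Step 2: An elliptic quartic.} The pencil has three distinct singular members and $\beta$ is non-degenerate. So there are coordinates with $\beta=\sum z_j^2$ and $\alpha=\sum a_jz_j^2$, where $a_1,a_2,a_3$ are distinct. By partial fractions we can choose $d_1,d_2,d_3\in k$ with
\[
 \prod_j\frac{u-u_j}{u-a_j}=1-\sum_j\frac{d_j^2}{u-a_j}.
\]
On $W\oplus k$ put $\tilde\alpha(z,w)=\alpha(z)-2w\sum d_jz_j-w^2$. Then
\[
 \det(u\beta-\tilde\alpha)=\prod_j(u-a_j)\cdot\Big(1-\sum_j\frac{d_j^2}{u-a_j}\Big)=\prod_j(u-u_j).
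\]
Thus the pencil of quadrics $u\beta-\tilde\alpha$ in $\PP^3$ has four distinct singular members, at $u_1,u_2,u_3,\infty$. Its base curve $F$ is therefore a smooth quartic of genus one. It meets the plane $w=0$ in the four points $\ell_1,\dots,\ell_4$. Choose an origin on $F$.

We recall the classical geometry of such a curve. Each secant $PP'$ lies on a unique quadric of the pencil, and the secants with a given sum $P+P'$ form one ruling of that quadric. A smooth quadric has two rulings and a cone has one. So the parameter $u$ of the quadric is $\pi(P+P')$, where $\pi\colon F\to\PP^1$ is a double cover branched over $u_1,u_2,u_3,\infty$. If $P=(v:1)$ and $P'=(v':1)$, the secant contains the point $(v-v':0)$. For general $P,P'$ we conclude that
\begin{equation}\label{secant}
 \frac{\alpha(v-v')}{\beta(v-v')}=\pi(P+P').
\end{equation}

Now write $\beta=Y^2-XZ$ with linear forms $X,Y,Z$ on $W$. We use the same letters for their values at $v$, and primes for their values at $v'$. From $\beta(v)=\beta(v')=0$ we get
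\begin{equation}\label{cone}
 \beta(v-v')=XZ'+X'Z-2YY'=XX'\Big(\frac YX-\frac{Y'}{X'}\Big)^2 .
\end{equation}
The vertex $(0:1)$ of the cone $\beta=0$ is not on $F$, so $X$ and $Z$ have no common zero on $F$. As $XZ=Y^2$, the plane $X=0$ cuts out twice a divisor. Hence the function $X/w$, which is $X(v)$ in our affine coordinates, has odd order exactly at $\ell_1,\dots,\ell_4$.

\smallskip
\emph{Step 3: The curve $C$.} Let $F'$ be the normalization of an irreducible component of the fibre product of $\pi$ and $\varphi$. The map $\varphi$ ramifies only over branch points of $\pi$, and with index at most $2$, so the projection $\nu\colon F'\to F$ is unramified. For a suitable origin on $F'$ it is an isogeny. The other projection is a non-constant function $s$ on $F'$ with
\begin{equation}\label{lift}
 \varphi\circ s=\pi\circ\nu .
\end{equation}
Let $C$ be the curve with function field $k(F')(\sqrt X)$. It is a Galois cover of $F$ with group $\Gamma=\ker\nu\times\{\pm1\}$, branched exactly over $\ell_1,\dots,\ell_4$.

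\smallskip
\emph{Step 4: The map $f$.} For $(c,c')\in C\times C$ let $R,R'\in F'$ and $P=(v:1)$, $P'=(v':1)\in F$ be the images of $c,c'$. Put
\[
 s=s(R+R'),\qquad z=\frac{m(s)\,(v-v')}{\sqrt X\sqrt{X'}\,(Y/X-Y'/X')} .
\]
By (\ref{cone}) we have $\beta(z)=m(s)^2=\beta(t(s))$. By (\ref{secant}) and (\ref{lift}) we have $\alpha(z)/\beta(z)=\varphi(s)$. So (\ref{twoconics}) holds. Both $s$ and $z$ are unchanged if $(c,c')$ is replaced by $(c',c)$ or by $(\gamma c,\gamma^{-1}c')$.

Fix a general value of $R+R'$. Then $t=t(s)$ is a fixed general point of $L$. As $R$ varies, the secant $PP'$ runs through a ruling of the quadric with parameter $\varphi(s)$, so $z$ runs through the smooth conic of the pencil which contains $t$. Thus $z$ is in general not proportional to $t$, and the lines joining $t$ and $z$ sweep out $\PP(W)$. Letting $t$ vary, we obtain a dense set of lines in $\PP(W)$, that is, of points $x\in\PP^2$. Hence Step 1 defines a dominant rational map $f$ satisfying (\ref{symmetry}).
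\end{proof}

\subsection{The transcendental lattice of a very general double plane}
We return to $k=\CC$. If no three of the lines are concurrent, let $\widetilde T\subset H^2(S,\QQ)$ be the orthogonal complement of the $15$ exceptional curves and of the pullback $h$ of a line. It has dimension $6$ and contains $T(S)$. We call a general sextuple \emph{very general} if $T(S)=\widetilde T$ and $E_S=\QQ$. The following lemma is well known.

\begin{Lemma}\label{LemmaGeneral}
Very general sextuples exist. If an affine line in $W^6$ contains one, then all but countably many of its points are very general.
\end{Lemma}

\begin{proof}
Up to projective equivalence, the configurations of six ordered lines with no three concurrent form a manifold of dimension $4$. The local period map sends it to the quadric $q=0$ in $\PP(\widetilde T_{\CC})$, which also has dimension $4$. By the local Torelli theorem \cite[Ch.~6]{Hu}, the pair $(S,h)$ is locally constant along a fibre of this map. Since $(S,h)$ determines the branch curve up to projective equivalence, the fibres are discrete. So the period map is open.

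A general sextuple is very general unless its period is orthogonal to a non-zero vector of $\widetilde T$ or is an eigenvector of a non-scalar rational endomorphism of $\widetilde T$. This excludes countably many proper linear sections of the quadric, and the first assertion follows. For the second, pass to the universal cover of the set of general points of the line. There each of the excluded conditions defines a proper analytic subset, which is countable.
\end{proof}

Let $C,\Gamma,f$ be as in Proposition \ref{PropCover}. Let $J$ be the Jacobian of $C$ and $\sigma\colon C\times C\to J$ the sum map for some base point. Decompose $H_1(J,\CC)=\bigoplus_\chi V_\chi$ according to the characters of $\Gamma$.

\begin{Prop}\label{PropWedge}
For a very general sextuple there is a character $\chi$ with $\dim V_\chi=4$ such that the component $p\colon T(S)_{\CC}\to\wed^2V_\chi$ of $\sigma_*f^*$ is an isomorphism satisfying \emph{(\ref{wedge})}.
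\end{Prop}

\begin{proof}
Write $T=T(S)$. The morphism of Hodge structures $f^*\colon T\to H^2(C\times C,\QQ)$ is non-zero, since a dominant map does not kill the holomorphic two-form. As $T$ contains no non-zero Hodge class, the image lies in $H^1(C)\otimes H^1(C)$, which we identify with $H_1(J)\otimes H_1(J)$ by Poincar\'e duality. Interchanging the factors of $C\times C$ acts by $v\otimes w\mapsto-w\otimes v$. Therefore (\ref{symmetry}) says that $f^*T_{\CC}$ consists of alternating tensors in $\bigoplus_\chi V_\chi\otimes V_\chi$. Since $\sigma_*(v\otimes w)=v\wedge w$, some component $p\colon T_{\CC}\to\wed^2V_\chi$ is non-zero.

We have $\dim V_\chi\le4$. For trivial $\chi$ the dimension is $2$. Otherwise $V_\chi$ is a quotient of the first homology of a four-punctured elliptic curve with coefficients in a non-trivial local system of rank one. This group has dimension $4$, because the Euler characteristic is $-4$ and the other homology groups vanish.

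Let $G$ be as in Section \ref{SectionCriterion}, with $B=J$. Since $\End_G(T_{\CC})=E_S\otimes\CC=\CC$, the representation $T_{\CC}$ is irreducible, so $p$ is injective. As $\dim T=6$, it follows that $\dim V_\chi=4$ and that $p$ is an isomorphism.

The connected group $G$ preserves $q$, so its determinant on $T_{\CC}\simeq\wed^2V_\chi$ is trivial. This is the cube of its determinant on $V_\chi$, which by connectedness is trivial too. Hence $p(x)\wedge p(y)$ is a non-degenerate $G$-invariant bilinear form on $T_{\CC}$. By Schur's lemma it is a non-zero multiple of $q$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
The identity (\ref{wedge}) is topological, and we carry it over to an arbitrary $S$ by specialization. We use two standard facts on families over a smooth pointed curve $(D,0)$.
\begin{itemize}
\item For a flat projective family of surfaces with rational double points, after a finite base change and shrinking around a point over $0$, the minimal resolutions of the fibres form a smooth proper family of algebraic spaces \cite{Ar}. (If no three of our lines are concurrent, one just blows up $15$ sections.)
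\item An Abelian scheme over $D\setminus\{0\}$ whose monodromy on $H_1$ around $0$ is trivial extends, with its endomorphisms, to an Abelian scheme over $D$ \cite[Thm.~1]{ST}.
\end{itemize}

Join the sextuple defining $S$ to a very general one by an affine line $\Lambda\subset W^6$. Apply Proposition \ref{PropCover} to the generic point of $\Lambda$, over the algebraic closure of $\CC(\Lambda)$. The resulting data, together with a base point on the curve, are defined over a finite extension of $\CC(\Lambda)$. We thus obtain a smooth pointed curve $(D,0)$ dominating $\Lambda$, a smooth proper family $(S_\lambda)_{\lambda\in D}$ with $S_0=S$, and over $D^*=D\setminus\{0\}$ a smooth family of pointed curves $C_\lambda$ with $\Gamma$-action. After shrinking $D$ around $0$, the sextuples over $D^*$ are general, and we have maps $f_\lambda$ as in Proposition \ref{PropCover} whose graphs form a flat family over $D^*$.

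Over a small disc $\Delta$ around $0$, identify all the spaces $H^2(S_\lambda,\QQ)$ with $H^2(S,\QQ)$. By Lemma \ref{LemmaGeneral} there is a very general point $\lambda_1\in\Delta\setminus\{0\}$. Put $\widetilde T=T(S_{\lambda_1})$. Its orthogonal complement is spanned by divisor classes on $S_\lambda$ for all $\lambda\in\Delta\setminus\{0\}$, so by continuity it is of type $(1,1)$ on $S$. Therefore
\[
 T(S)\subset\widetilde T .
\]

Let $\chi$ be the character given by Proposition \ref{PropWedge} at $\lambda_1$. The sum of the idempotents of the Galois conjugates of $\chi$ lies in $\QQ[\Gamma]$. Let $B_\lambda$ be the image of the Jacobian $J_\lambda$ under a non-zero multiple of it with integral coefficients. The $B_\lambda$ form an Abelian scheme over $D^*$, and $H_1(B_\lambda,\CC)$ is the sum of the $\chi$-eigenspace $V_\lambda$ and its Galois conjugates. Pushing the graph of $f_\lambda$ forward along $C_\lambda\times C_\lambda\to J_\lambda\to B_\lambda$ gives a family of cycles $\Sigma_\lambda$ on $S_\lambda\times B_\lambda$. After projection to $\wed^2V_\lambda$, they induce a morphism of local systems on $\Delta\setminus\{0\}$,
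\[
 p_\lambda\colon\widetilde T_{\CC}\longrightarrow\wed^2V_\lambda ,
\]
whose source is constant. By Proposition \ref{PropWedge} it is an isomorphism satisfying (\ref{wedge}) at $\lambda_1$, and hence at every $\lambda$.

It follows that the monodromy around $0$ is trivial on $\wed^2V_\lambda$, so it is $\pm1$ on $V_\lambda$. Being rational, it acts by the same sign on the Galois conjugates of $V_\lambda$, and thus on all of $H_1(B_\lambda,\QQ)$. After a double cover of $D$ ramified at $0$ it is trivial. So the family $(B_\lambda)$ extends over $0$, with an Abelian variety $B_0$ as its fibre and with its $\Gamma$-action.

Take the closure of the family $(\Sigma_\lambda)$. Its fibre over $0$ is an algebraic cycle on $S\times B_0$ whose class is the parallel transport of the class of $\Sigma_\lambda$. The projection to $\wed^2V_0$ is algebraic as well, being the exterior square of an idempotent of $\End(B_0)\otimes\CC$. We obtain an algebraic map $p_0\colon T(S)_{\CC}\to\wed^2V_0$, which satisfies (\ref{wedge}) because $T(S)\subset\widetilde T$. Theorem \ref{ThmCriterion} now gives the Hodge conjecture for $S\times S$. \qed

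\appendix
\section{The decomposition of Kuga--Satake varieties}

Let $S$ be any K3 surface for which $E=E_S$ is totally real, of degree $d$. Let $Q$ be the $E$-bilinear form on $T=T(S)$ with $q=\mathrm{Tr}_{E/\QQ}\,Q$. Over $\overline{\QQ}$ the space $(T,q)$ is the orthogonal sum of the base changes $(T_i,q_i)$ of $(T,Q)$ along the $d$ embeddings of $E$. By definition, $\cores_{E/\QQ}C^0(Q)$ is the algebra of Galois invariants in the tensor product of the even Clifford algebras $C^0(q_i)$.

A Kuga--Satake variety $A$ of $S$ has $H^1(A,\QQ)=C^0(q)$. Its Hodge structure is given by left multiplication with a lift to $\Spin(q)$ of the circle action on $T$ \cite[Ch.~4]{Hu}. The following is \cite[Thm.~1]{Sch}, which refines a result of van Geemen \cite{vG}. Like those authors, we use Zarhin's theorem \cite{Za} that the special Mumford--Tate group of $T$ is $\Res_{E/\QQ}\SO(Q)$.

\begin{Theorem}
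The variety $A$ is isogenous to $B^{2^{d-1}}$ for an Abelian variety $B$ with $\End(B)\otimes\QQ\simeq\cores_{E/\QQ}C^0(Q)$.
\end{Theorem}

\begin{proof}
The special Mumford--Tate group of $A$ lies in $\Spin(q)$ and maps onto that of $T$ with finite kernel. Let $\mathfrak g\subset C^0(q)$ be its Lie algebra and let $R\subset C^0(q)$ be the subalgebra generated by $\mathfrak g$. The sub-Hodge structures of $C^0(q)$ are its left $R$-submodules, and the Hodge morphisms between them are the $R$-linear maps.

By Zarhin's theorem, $\mathfrak g_{\overline{\QQ}}$ is spanned by the products of two orthogonal vectors lying in the same $T_i$. These generate the commuting subalgebras $C^0(q_i)$. Hence $R_{\overline{\QQ}}=\bigotimes_iC^0(q_i)$, compatibly with the Galois action, and $R=\cores_{E/\QQ}C^0(Q)$.

Choose non-isotropic vectors $t_i\in T_i$. The odd part of the Clifford algebra of $q_i$ is $C^0(q_i)t_i$. So the $2^{d-1}$ products $t_{i_1}\cdots t_{i_{2j}}$ with $j\geq0$ and $i_1<\dots<i_{2j}$ form a basis of $C^0(q)_{\overline{\QQ}}$ as a left $R_{\overline{\QQ}}$-module. Being a basis is a Zariski open condition on a tuple of vectors, so there is a rational basis. Thus $C^0(q)\simeq R^{2^{d-1}}$ as a Hodge structure. Take for $B$ an Abelian variety with $H^1(B,\QQ)=R$. Then $\End(B)\otimes\QQ=\End_R(R)^{\mathrm{op}}=R$.
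\end{proof}

\begin{thebibliography}{MSY}

\bibitem[Ar]{Ar} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem[Bu]{Bu} N.~Buskin, \emph{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. \textbf{755} (2019), 127--150.

\bibitem[De]{De} P.~Deligne, \emph{Hodge cycles on abelian varieties}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Fl]{Fl} S.~Floccari, \emph{K3 surfaces associated with varieties of generalized Kummer type}, arXiv:2501.02315.

\bibitem[vG]{vG} B.~van Geemen, \emph{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math. J. \textbf{56} (2008), 375--399.

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[ILP]{ILP} C.~Ingalls, A.~Logan, O.~Patashnick, \emph{Explicit coverings of families of elliptic surfaces by squares of curves}, arXiv:2009.07807.

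\bibitem[Kl]{Kl} S.~Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem[Lo]{Lo} G.~Lombardo, \emph{Abelian varieties of Weil type and Kuga--Satake varieties}, Tohoku Math. J. \textbf{53} (2001), 453--466.

\bibitem[LPS]{LPS} G.~Lombardo, C.~Peters, M.~Sch\"utt, \emph{Abelian fourfolds of Weil type and certain K3 double planes}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{71} (2013), 339--383.

\bibitem[MSY]{MSY} K.~Matsumoto, T.~Sasaki, M.~Yoshida, \emph{The monodromy of the period map of a 4-parameter family of K3 surfaces and the hypergeometric function of type $(3,6)$}, Internat. J. Math. \textbf{3} (1992), 1--164.

\bibitem[Mu]{Mu} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

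\bibitem[OA]{OA} OpenAI, \emph{Algebraic Kuga--Satake correspondences and Hodge conjectures on a K3 quadratic locus}, preprint, September 2026, \url{https://github.com/openai/math}. (Companion manuscripts treating all K3 surfaces were withdrawn in October 2026.)

\bibitem[Pa]{Pa} K.~Paranjape, \emph{Abelian varieties associated to certain K3 surfaces}, Compositio Math. \textbf{68} (1988), 11--22.

\bibitem[RM]{RM} J.~J.~Ram\'on-Mar\'i, \emph{On the Hodge conjecture for products of certain surfaces}, Collect. Math. \textbf{59} (2008), 1--26.

\bibitem[Sch]{Sch} U.~Schlickewei, \emph{The Hodge conjecture for self-products of certain K3 surfaces}, J. Algebra \textbf{324} (2010), 507--529; arXiv:0907.2503.

\bibitem[ST]{ST} J.-P.~Serre, J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Va1]{Va1} M.~Varesco, \emph{The Hodge conjecture for powers of K3 surfaces of Picard number 16}, arXiv:2203.09778.

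\bibitem[Va2]{Va2} M.~Varesco, \emph{Hodge similarities, algebraic classes, and Kuga--Satake varieties}, arXiv:2304.02519.

\bibitem[Za]{Za} Yu.~G.~Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. \textbf{341} (1983), 193--220.

\end{thebibliography}

\end{document}
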